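\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cof}{\operatorname{cof}}

\title{A short construction of strongly bounded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is strongly bounded if all of its isometric actions on metric spaces have bounded orbits. Corson and Shelah showed that such groups exist in every cardinality of uncountable cofinality, outside one exceptional family, and can be made to include any smaller group. Their proof rests on small cancellation theory and on partition theorems of Todor\v{c}evi\'c and Shelah. We give a short self-contained proof, using one commutator identity for permutations and a coloring which is defined directly. The prescribed subgroup may now have the same cardinality as the whole group.
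\end{abstract}

\maketitle

\section{Introduction}

An isometric action reveals something about the large scale geometry of a group only when its orbits are unbounded. A group which has no such action, on any metric space, is called \emph{strongly bounded} \cite{dC}. Finite groups have this property and countably infinite groups never do. Uncountable examples include a group built by Shelah from the continuum hypothesis \cite{Sh1}, the infinite symmetric groups \cite{B}, and the $\omega_1$-existentially closed groups \cite{dC}.

De Cornulier asked for an example of cardinality $\aleph_1$. Corson and Shelah answered with a construction, in ZFC, which works for a great many cardinals \cite[Theorem A]{CS}. We give a simpler proof of their theorem, in the following form.

\begin{bigtheorem}\label{main}
Suppose that $\lambda$ is a cardinal with $\cof(\lambda)>\omega$, and that $\lambda$ is not the successor of a cardinal which has cofinality $\omega$ and is a limit of weakly inaccessible cardinals. Then every group $K$ with $|K|\leq\lambda$ is a subgroup of a strongly bounded group of cardinality $\lambda$.
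\end{bigtheorem}

The statement in \cite{CS} excludes the same cardinals and assumes $|K|<\lambda$. Its proof takes a coloring from the partition theorems of Todor\v{c}evi\'c and Shelah and uses small cancellation over free products to express it by a group word. The coloring is defined on the very group being built, so the two must be aligned. Further constructions treat limit cardinals and successors of singular cardinals of uncountable cofinality. The later examples of \cite{COV} and \cite{PR}, which have additional properties, also combine strong colorings with small cancellation.

We keep from \cite{CS} the idea of expressing a coloring by a word, but ask only that a given subset of a group become bounded in some larger group. The coloring can then be defined on an unrelated auxiliary group, and the word can be a single commutator of explicit permutations. By allowing the coloring more variables we avoid the partition theorems. One induction then handles all cardinals.

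Several of the devices are borrowed. The commutator in Lemma \ref{commutator} adapts the wreath product embedding of B. H. Neumann and H. Neumann \cite{NN}. Lemma \ref{regular} is an easy three-variable relative of Todor\v{c}evi\'c's coloring of pairs \cite{T}. The recursion in Lemma \ref{coloring} follows Shelah's method of lifting colorings along a scale (\cite[Chapter II]{Sh2}; see also \cite{E}). Chains of length $\omega_1$ have been used before to obtain strong boundedness, for example in \cite{C}.

Theorem \ref{main} is proved in Section \ref{mainsection}. When $\lambda$ is the successor of a singular cardinal of countable cofinality, and only then, we need the existence of scales. This standard fact is proved in Section \ref{scalesection}, so that nothing is assumed beyond the basic properties of club and stationary sets.

\section{Proof of Theorem \ref{main}}\label{mainsection}

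We begin with a relative notion of boundedness and the commutator identity. After that we define the coloring and put the pieces together.

A \emph{length function} on a group $H$ is a map $\ell:H\rightarrow[0,\infty)$ with $\ell(gh)\leq\ell(g)+\ell(h)$ and $\ell(h^{-1})=\ell(h)$. Say that $X\subseteq H$ is \emph{$H$-bounded} if every length function on $H$ is bounded on $X$. This remains true when $H$ is enlarged. If $G$ acts by isometries on a metric space and $p$ is a point, then $g\mapsto d(p,gp)$ is a length function. So a group $G$ which is $G$-bounded is strongly bounded.

\begin{lemma}\label{union}
If $\cof(\kappa)>\omega$ then the union of an increasing sequence $\{X_\alpha\}_{\alpha<\kappa}$ of $H$-bounded sets is $H$-bounded.
\end{lemma}

\begin{proof}
A length function which is unbounded on the union is unbounded on a countable subset of it, and such a subset lies in some $X_\alpha$.
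\end{proof}

We write $[x,y]=xyx^{-1}y^{-1}$ and compose permutations from right to left.

\begin{lemma}\label{commutator}
Let $A$ and $K$ be groups and let $\phi:A\rightarrow K$ be any function. There is a group $H$, generated by copies of $A$ and $K$ and two elements $s,t$, in which
$$\phi(a)=[a^{-1}sa,\,t]\quad\text{for all }a\in A.$$
\end{lemma}

\begin{proof}
Let $H$ be generated by the following permutations of $A\times\mathbb{Z}\times K$, each of which fixes the points not mentioned:
\begin{align*}
a\in A:&\quad (b,n,x)\mapsto(ab,n,x),\\
k\in K:&\quad (1,0,x)\mapsto(1,0,kx),\\
s:&\quad (b,n,x)\mapsto(b,n,\phi(b)x)\quad\text{for }n\geq 0,\\
t:&\quad (1,n,x)\mapsto(1,n+1,x).
\end{align*}
The first two lines embed $A$ and $K$. The permutation $r=a^{-1}sa$ sends $(b,n,x)$ to $(b,n,\phi(ab)x)$ when $n\geq0$ and fixes the other points. Where $b\neq1$ the permutation $t$ is trivial, and hence so is $[r,t]$. Where $b=1$, the permutation $r$ multiplies $x$ by $\phi(a)$ for $n\geq0$, while $tr^{-1}t^{-1}$ multiplies $x$ by $\phi(a)^{-1}$ for $n\geq1$. Their product is the permutation assigned to $\phi(a)$.
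\end{proof}

We turn to the set theory. An ordinal is identified with the set of its predecessors, and ``large'' means ``sufficiently large''. A cardinal is \emph{weakly inaccessible} if it is uncountable, regular, and not a successor.

\begin{lemma}\label{regular}
If $\nu$ is an infinite regular cardinal then there is a function $c:(\nu^+)^3\rightarrow\nu$ such that $c(Z^3)=\nu$ for every unbounded $Z\subseteq\nu^+$.
\end{lemma}

\begin{proof}
Fix an injection $e_\beta:\beta\rightarrow\nu$ for each $\beta<\nu^+$. There are pairwise disjoint stationary sets $\{S_\xi\}_{\xi<\nu}$ in $\nu^+$ which consist of ordinals of cofinality $\nu$. (This is Ulam's argument. For each $\eta<\nu^+$ some $i<\nu$ makes $\{\delta>\eta\mid\cof(\delta)=\nu,\ e_\delta(\eta)=i\}$ stationary. One $i$ serves for $\nu^+$ many $\eta$, and the corresponding sets are disjoint.)

For $\alpha,\gamma<\beta$ let $c(\alpha,\gamma,\beta)=\xi$ if
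\begin{equation}\label{least}
\min\{\eta\mid\alpha\leq\eta<\beta\text{ and }e_\beta(\eta)<e_\beta(\gamma)\}
\end{equation}
exists and lies in $S_\xi$. In all other cases let $c$ take the value $0$.

Given $Z$ and $\xi$, select $\delta\in S_\xi$ such that $Z\cap\delta$ is unbounded in $\delta$, and select $\beta\in Z$ above $\delta$. Since $|Z\cap\delta|=\nu$, some $\gamma\in Z\cap\delta$ has $e_\beta(\delta)<e_\beta(\gamma)$. Fewer than $\nu$ ordinals $\eta<\delta$ satisfy $e_\beta(\eta)<e_\beta(\gamma)$, so some $\alpha\in Z\cap\delta$ is above all of them. Now \eqref{least} equals $\delta$, and $c(\alpha,\gamma,\beta)=\xi$.
\end{proof}

Lemma \ref{regular} is all the set theory needed unless $\lambda$ is the successor of a singular cardinal of countable cofinality. The next two lemmas are for that case. For ordinal valued functions on $\kappa$ we write $f<^*g$ if $f(i)<g(i)$ for all large $i<\kappa$.

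\begin{lemma}[{Shelah \cite[Chapter II, \S1]{Sh2}}]\label{scale}
Let $\nu$ be singular and $\kappa=\cof(\nu)$. There exist a strictly increasing sequence $\{\theta_i\}_{i<\kappa}$ of regular cardinals with supremum $\nu$, and a sequence $\{f_\alpha\}_{\alpha<\nu^+}$ in $\prod_{i<\kappa}\theta_i$, such that each $h\in\prod_{i<\kappa}\theta_i$ satisfies $h<^*f_\alpha$ for all large $\alpha$.
\end{lemma}

\begin{proof}
See Section \ref{scalesection}.
\end{proof}

\begin{lemma}\label{coloring}
Let $\nu$ be an infinite cardinal which is regular or is not a limit of weakly inaccessible cardinals. There is a function $c_\nu:(\nu^+)^5\rightarrow\nu$ with the following property. For all unbounded $Y,Z\subseteq\nu^+$ and all $\xi<\nu$ there exist $\alpha\in Y$, $\beta\in Z$ and $\overline{\gamma}\in(Y\cup Z)^3$ such that $\alpha<\beta$ and $c_\nu(\alpha,\beta,\overline{\gamma})=\xi$.
\end{lemma}

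\begin{proof}
We induct on $\nu$. If $\nu$ is regular let $c_\nu(\alpha,\beta,\overline{\gamma})=c(\overline{\gamma})$, with $c$ as in Lemma \ref{regular}.

If $\nu$ is singular, take $\kappa$, $\theta_i$, $f_\alpha$ as in Lemma \ref{scale}. Select a cardinal $\sigma<\nu$ above $\kappa$ and above every weakly inaccessible cardinal less than $\nu$. Discarding an initial segment of the indices $i$, we assume $\theta_0>\sigma^+$. Then each $\theta_i$ is a successor $\nu_i^+$ with $\sigma<\nu_i<\nu$, and $c_{\nu_i}$ exists by induction. If there is a greatest $i$ with $f_\beta(i)<f_\alpha(i)$, use this $i$ to define
\begin{equation}\label{recursion}
c_\nu(\alpha,\beta,\overline{\gamma})=c_{\nu_i}\bigl(f_\beta(i),f_\alpha(i),f_{\gamma_0}(i),f_{\gamma_1}(i),f_{\gamma_2}(i)\bigr).
\end{equation}
Otherwise let the value be $0$.

For $W\subseteq\nu^+$ write $W(i)=\{f_\alpha(i)\mid\alpha\in W\}$. If $W$ is unbounded then $W(i)$ is unbounded in $\theta_i$ for all large $i$. Indeed, some $f_\alpha$ with $\alpha\in W$ is $<^*$-above the function which equals $\sup W(i)$ where this is less than $\theta_i$, and $0$ elsewhere.

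Let $Y,Z,\xi$ be given. Select $Y_i\subseteq Y$ with $|Y_i|\leq\theta_i$ and $Y_i(i)=Y(i)$, and let
$$h(j)=\sup\Bigl\{f_\alpha(j)\Bigm|\alpha\in\bigcup_{i<j}Y_i\Bigr\}.$$
Since $\theta_j$ is regular and exceeds $\kappa$, we have $h(j)<\theta_j$. All large $\beta\in Z$ lie above $\bigcup_{i<\kappa}Y_i$ and satisfy $h<^*f_\beta$. Hence there are $i_0<\kappa$ and an unbounded set $Z'\subseteq Z$ of such $\beta$ for which $h(j)<f_\beta(j)$ whenever $j\geq i_0$.

Fix $i\geq i_0$ so large that $\xi<\nu_i$ and both $Z'(i)$ and $Y_i(i)$ are unbounded in $\theta_i$. Apply the property of $c_{\nu_i}$ to these two sets, in this order. We obtain $\beta\in Z'$, $\alpha\in Y_i$ and $\overline{\gamma}\in(Y\cup Z)^3$ such that $f_\beta(i)<f_\alpha(i)$ and the right side of \eqref{recursion} equals $\xi$. For $j>i$ we have $f_\alpha(j)\leq h(j)<f_\beta(j)$, so $i$ is the index used in \eqref{recursion}. Finally $\alpha<\beta$ by the choice of $Z'$.
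\end{proof}

\begin{lemma}\label{onestep}
Let $\nu$ be as in Lemma \ref{coloring} and let $X$ be a subset of a group $K$ with $|X|\leq\nu$. Then $X$ is $H$-bounded for some group $H\geq K$ with $|H|\leq|K|+\nu^+$.
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. Let $B$ be any group with underlying set $\nu^+$ and let $A=B^5$. Composing $c_\nu$ with a surjection of $\nu$ onto $X$ gives a function $\phi:A\rightarrow K$ such that $\phi(Z^5)=X$ for every unbounded $Z\subseteq\nu^+$. Take $H,s,t$ as in Lemma \ref{commutator}.

Let $\ell$ be a length function on $H$. For $m\in\omega$ let $Z_m$ be the set of $b\in B$ whose copies in the five factors of $A$ all have length at most $m$. These sets cover $\nu^+$, so some $Z_m$ is unbounded. Each $x\in X$ is then $\phi(a)$ for some $a\in Z_m^5$, and
\[
\ell(x)=\ell([a^{-1}sa,t])\leq4\ell(a)+2\ell(s)+2\ell(t)\leq20m+2\ell(s)+2\ell(t).\qedhere
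\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that whenever $X$ is a subset of a group $L$ with $|L|\leq\lambda$, there is a group $H\geq L$ with $|H|\leq\lambda$ such that $X$ is $H$-bounded. We induct on $\kappa=|X|$, for all $L$ at once. If $\kappa$ is finite take $H=L$. Two cases remain.

\textbf{Case I: $\cof(\kappa)>\omega$.} Write $X$ as an increasing union of sets $\{X_\alpha\}_{\alpha<\kappa}$, each of cardinality less than $\kappa$. The induction hypothesis lets us build an increasing chain $\{L_\alpha\}_{\alpha<\kappa}$ of groups which include $L$, such that $|L_\alpha|\leq\lambda$ and $X_\alpha$ is $L_\alpha$-bounded. By Lemma \ref{union} the union of this chain serves as $H$.

\textbf{Case II: $\cof(\kappa)=\omega$.} Here $\kappa<\lambda$. If $\kappa^+<\lambda$, apply Lemma \ref{onestep} with the regular cardinal $\nu=\kappa^+$. If $\kappa^+=\lambda$, then by hypothesis $\kappa$ is not a limit of weakly inaccessible cardinals, and we apply Lemma \ref{onestep} with $\nu=\kappa$. This proves the claim.

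Now let $G_0\geq K$ be any group of cardinality $\lambda$. By the claim there is an increasing chain $\{G_\alpha\}_{\alpha<\omega_1}$ of groups of cardinality $\lambda$ in which each $G_\alpha$ is $G_{\alpha+1}$-bounded. Its union $G$ has cardinality $\lambda$ and is $G$-bounded by Lemma \ref{union}.
\end{proof}

\section{Proof of Lemma \ref{scale}}\label{scalesection}

We claim no novelty for this section. It arranges the usual arguments about exact upper bounds (see \cite{AM}, \cite{BM}, and compare \cite[Lemmas 2.3 and 2.4]{G}) so as to give just what was used above.

Fix a strictly increasing sequence $\{\mu_i\}_{i<\kappa}$ of regular cardinals above $\kappa$ with supremum $\nu$, and let $P=\prod_{i<\kappa}\mu_i$. Any family $\{u_\xi\}_{\xi<\nu}$ in $P$ has a $<^*$-upper bound in $P$, namely $i\mapsto\sup\{u_\xi(i)+1\mid\xi<\sup_{j<i}\mu_j\}$.

Call a sequence $S=\{S_i\}_{i<\kappa}$ \emph{narrow} if $\mu_i\in S_i\subseteq\mu_i+1$ for all $i$ and $\sup_i|S_i|<\nu$. For $f\in P$ let $f^S(i)$ be the least element of $S_i$ which is at least $f(i)$. The relations $=^*$ and $\leq^*$ are defined like $<^*$, and such a relation holds \emph{on $I$} if the comparison holds for all large $i\in I$.

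\begin{lemma}\label{stabilize}
There is a $<^*$-increasing sequence $\{f_\alpha\}_{\alpha<\nu^+}$ in $P$ such that for each narrow $S$ there are an unbounded $I_S\subseteq\kappa$ and a function $g_S\in\prod_{i<\kappa}S_i$ with $f_\alpha^S=^*g_S$ on $I_S$ for all large $\alpha$. Moreover we can arrange that either
\begin{enumerate}
\item[(a)] $g_S(i)=\mu_i$ for all $S$ and $i$; or
\item[(b)] $I_S=\kappa$ for all $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some $\nu^+$ elements of $P$ have no upper bound in $P$. By recursion we get a $<^*$-increasing sequence $\{f_\alpha\}_{\alpha<\nu^+}$ with no upper bound in $P$. If $S$ is narrow then $\sup(S_i\cap\mu_i)<\mu_i$ for large $i$. So for some $\alpha$ the set $I_S=\{i\mid f_\alpha(i)>\sup(S_i\cap\mu_i)\}$ is unbounded, and we have (a).

Suppose instead that any $\nu^+$ elements of $P$ have an upper bound in $P$. Write each $\beta<\nu^+$ as a union of $\kappa$ sets of cardinality less than $\nu$, and let $\mathcal{F}$ consist of all the sets so used. Since $|\mathcal{F}|\leq\nu^+$, we can select a $<^*$-increasing sequence $\{f_\alpha\}_{\alpha<\nu^+}$ such that for every $\alpha$ and every $F\in\mathcal{F}$,
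\begin{equation}\label{free}
\sup\{f_\gamma(i)\mid\gamma\in F\cap\alpha\}<f_\alpha(i)\quad\text{for all large }i.
\end{equation}
Let $S$ be narrow and let $\tau<\nu$ be a cardinal which is at least $\kappa$ and at least every $|S_i|$. The sequence $\{f_\alpha^S\}_{\alpha<\nu^+}$ is $\leq^*$-increasing, and for (b) we must show that it is eventually constant modulo $=^*$. If it is not, there is a set $Y\subseteq\nu^+$ of order type $\tau^+$ on which the $f_\alpha^S$ are pairwise distinct modulo $=^*$. As $Y$ is bounded and $\kappa<\tau^+$, we may shrink $Y$ so that it lies in a single $F\in\mathcal{F}$, and so that for a single $i_0$ the inequality in \eqref{free} holds for all $\alpha\in Y$ and $i\geq i_0$. For each $i\geq i_0$ the map $\alpha\mapsto f_\alpha^S(i)$ is now nondecreasing on $Y$ and has at most $\tau$ values, so it is constant on a final segment of $Y$. One final segment serves for all such $i$, contradicting the choice of $Y$.
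\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
Take $f_\alpha$, $I_S$, $g_S$ as in Lemma \ref{stabilize}, and note that $f_\alpha<^*g_S$ on $I_S$ for every $\alpha$. Call $S$ \emph{exact} if each $u\in P$ with $u<^*g_S$ on $I_S$ satisfies $u<^*f_\alpha$ on $I_S$ for some $\alpha$.

Some narrow $S$ is exact. Otherwise, for $\epsilon<\kappa^+$ recursively let $S^\epsilon_i=\{\mu_i\}\cup\{u_\zeta(i)\mid\zeta<\epsilon\}$ and let $u_\epsilon$ witness that $S^\epsilon$ is not exact. Fix $\alpha$ so large that $f_\alpha^{S^\epsilon}=^*g_{S^\epsilon}$ on $I_{S^\epsilon}$ for every $\epsilon$. For each $\epsilon$ there is an $i$ with $f_\alpha(i)\leq u_\epsilon(i)<f_\alpha^{S^\epsilon}(i)$, and so $f_\alpha^{S^{\epsilon+1}}(i)<f_\alpha^{S^\epsilon}(i)$. But each of the $\kappa$ nonincreasing sequences $\epsilon\mapsto f_\alpha^{S^\epsilon}(i)$ drops only finitely often, a contradiction.

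Fix an exact $S$ and write $g=g_S$. We check that $\cof(g(i))$ tends to $\nu$ along $I_S$. Under (a) this is clear. Under (b), suppose that $J=\{i\mid\cof(g(i))\leq\tau\}$ is unbounded for some $\tau<\nu$. Take a narrow $T$ such that $T_i$ includes a cofinal subset of $g(i)$ for each $i\in J$. Then $g_T<^*g$ on $J$. Let $u(i)=g_T(i)$ where this is less than $g(i)$, and $u(i)=0$ elsewhere. Exactness gives an $\alpha$ with $u<^*f_\alpha<^*g_T$, which is impossible because $u=^*g_T$ on $J$.

Thus there is an unbounded $I\subseteq I_S$ along which the cardinals $\theta_i=\cof(g(i))$ are infinite and strictly increase to $\nu$. For $i\in I$ let $\pi_i:\theta_i\rightarrow g(i)$ be increasing and cofinal. Let $f_\alpha'(i)$ be the least $\xi$ with $f_\alpha(i)\leq\pi_i(\xi)$, or $0$ if there is none. Given $h\in\prod_{i\in I}\theta_i$, apply exactness to the function $i\mapsto\pi_i(h(i))$, extended by $0$ outside $I$. This gives $h<^*f_\alpha'$ on $I$ for all large $\alpha$. Since $I$ has order type $\kappa$, the $\theta_i$ and $f_\alpha'$ are as required.
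\end{proof}

\end{document}
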